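\documentclass[12pt,a4paper]{amsart}
\usepackage[headings]{fullpage}
\usepackage{amssymb,amsthm}

\newcommand{\Qp}{\mathbf{Q}_p}
\newcommand{\Zp}{\mathbf{Z}_p}
\newcommand{\Cp}{\mathbf{C}_p}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\frX}{\mathfrak{X}}
\newcommand{\frY}{\mathfrak{Y}}
\newcommand{\frZ}{\mathfrak{Z}}
\newcommand{\frb}{\mathfrak{b}}
\newcommand{\frl}{\mathfrak{l}}
\newcommand{\frn}{\mathfrak{n}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\MM}{\mathfrak{m}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bchi}{\boldsymbol{\chi}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\cris}{\mathrm{cris}}
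\newcommand{\dR}{\mathrm{dR}}
\newcommand{\Sen}{\mathrm{Sen}}
\newcommand{\cyc}{\chi_{\mathrm{cyc}}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\unr}{\operatorname{unr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Spf}{\operatorname{Spf}}
\newcommand{\dcroc}[1]{[\![ #1 ]\!]}
\newcommand{\dpar}[1]{(\!( #1 )\!)}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{defi}[theo]{Definition}
\newtheorem*{theoA}{Theorem A}
\newtheorem*{theoB}{Theorem B}
\newtheorem*{theoC}{Theorem C}
\newtheorem*{defiA}{Definition}
\newtheorem*{quesA}{Question}

\begin{document}

\title[Density of $F$-analytic representations]{The character variety and the density of $F$-analytic Galois representations}
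\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a finite unramified extension of $\mathbf{Q}_p$, with $p$ odd. The Galois representations of $F$ that can be studied by means of $p$-adic Fourier theory are the $F$-analytic ones, and they form a subspace of large codimension in a deformation space. We show that they are nevertheless Zariski dense, and that the crystalline ones suffice. This holds in every rank, both in the Emerton--Gee stack and in the framed deformation ring of any direct sum of characters. The main step is to prove that the analytic cohomology lines along the character variety of Schneider and Teitelbaum satisfy no algebraic relation over the Iwasawa algebra.
\end{abstract}


\maketitle

\tableofcontents

\section{Introduction}

Let $F$ be an extension of $\Qp$ of finite degree $d$, and write $o_F$ for its integers and $G_F$ for its absolute Galois group. The character variety $\frX$ of Schneider and Teitelbaum \cite{ST01} is the curve of locally $F$-analytic characters inside the $d$-dimensional open polydisk of all continuous characters of $o_F$. As far as bounded functions are concerned, this curve is as large as the polydisk. Indeed, restriction embeds $o_F \dcroc{o_F}$ in the ring $\Lambda_F(\frX)$ of functions on $\frX$ bounded by $1$. Whether this embedding is onto was investigated in \cite{AB24} and \cite{BS25}. It is now known to be, by \cite{BSS26} if $d=2$ and by \cite{Co26} in general.

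One of the main reasons for studying $\frX$ is the search for a $p$-adic local Langlands correspondence for $\GL_2(F)$. The constructions that have been made in this direction with Lubin--Tate groups and with $\frX$ (see \cite{KR09}, \cite{BSX20} and \cite{Col16}) apply to the following class of representations. Let $E$ be a finite extension of $\Qp$ that contains the Galois closure of $F$, with residue field $k_E$.

\begin{defiA}
An $E$-linear representation $V$ of $G_F$ is $F$-analytic if the semilinear representation $\Cp \otimes_{F,\sigma} V$ is trivial for every embedding $\sigma : F \to E$ other than the inclusion.
\end{defiA}

A crystalline representation is thus $F$-analytic when its Hodge--Tate weights are zero at all these $d-1$ embeddings. Take $\bar\rho : G_F \to \GL_n(k_E)$ and let $R_{\bar\rho}$ be its universal framed deformation ring over $o_E$. The $F$-analytic lifts of $\bar\rho$ form a closed subspace of the rigid generic fiber of $\Spf R_{\bar\rho}$, of expected codimension $(d-1)n^2$. For $n=1$, by class field theory, this subspace is essentially the product of $\frX$ and a disk, and the embedding above says that it detects all elements of $R_{\bar\rho}$. The correspondence for $\GL_2(\Qp)$ was extended to all Galois representations from a Zariski dense set of special ones, so it is natural to ask what happens for $n \geq 2$.

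\begin{quesA}
Is an element of $R_{\bar\rho}$ determined by its values at the $F$-analytic lifts of $\bar\rho$?
\end{quesA}

Assume from now on that $p$ is odd and that $F \neq \Qp$ is unramified. Our main result is the following, in which $n$ is arbitrary.

\begin{theoA}
If $\bar\rho$ is a direct sum of characters, then the $F$-analytic crystalline lifts of $\bar\rho$ are Zariski dense in $\operatorname{Spec} R_{\bar\rho}$: an element of $R_{\bar\rho}$ that vanishes at all of them is zero.
\end{theoA}

From this we deduce a statement with no residual hypothesis. Let $\mathcal{X}_n$ be the Emerton--Gee stack \cite{EG23} of \'etale $(\phi,\Gamma)$-modules of rank $n$ for $F$, over $\Spf o_E$.

\begin{theoB}
A closed substack of $\mathcal{X}_n$ that contains all the lattices in $F$-analytic crystalline representations of dimension $n$ is equal to $\mathcal{X}_n$.
\end{theoB}

The density of crystalline points was proved by Colmez \cite{Col08} and Kisin \cite{Kis10} for $n=2$ and $F=\Qp$, and then in increasing generality in \cite{Che13}, \cite{Nak14}, \cite{BIP23a} and \cite{BIP23b}. Versions with fixed weights are given in \cite{HS16} and \cite{EP20}. In all these results, the Hodge--Tate weights are regular at every embedding, whereas ours are as irregular as possible at all embeddings but one. Note also that theorem A is false for the Zariski topology of the rigid generic fiber, in which the $F$-analytic locus is closed. The infinite fern of \cite{GM98} and \cite{Che13} therefore cannot prove it by itself. As for $n=1$, boundedness is essential. We do not answer the question for the other $\bar\rho$ or for ramified $F$, and we do not determine the ring of bounded functions on the $F$-analytic locus when $n \geq 2$.

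Theorem A rests on a transcendence result on the character variety. Let $U = 1+p o_F \simeq o_F$, so that $F^\times = p^{\ZZ} \times \mu_{q-1} \times U$ with $q=p^d$. Fix characters $\theta_1,\dots,\theta_n : p^{\ZZ} \times \mu_{q-1} \to o_E^\times$ whose values at $p$ are distinct. Let $S = o_E \dcroc{U^n}$ and let $\bchi_a : G_F \to S^\times$ be the universal extension of $\theta_a$. The module
\[ H = \bigoplus_{a \neq b} H^1(G_F, S(\bchi_a/\bchi_b))[1/p] \]
is projective over $S[1/p]$, and each summand has rank $d$. At a point $\eta = (\eta_1,\dots,\eta_n)$ where the $\eta_a$ are $F$-analytic, the fiber of each summand contains the line $H^1_\an(\eta_a/\eta_b)$ of classes of $F$-analytic extensions.

\begin{theoC}
A polynomial function on $H$, with coefficients in $S[1/p]$, that vanishes on $\bigoplus_{a \neq b} H^1_\an(\eta_a/\eta_b)$ for every $F$-analytic crystalline point $\eta$ is zero.
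\end{theoC}

We obtain theorem A by applying theorem C to the leading term of an element of $R_{\bar\rho}$ along the diagonal representations. To prove theorem C, we twist by characters of the cyclotomic Galois group. Along the twists of a crystalline character, $H^1$ contains $d$ natural line bundles. At very ramified twists, one of them is the analytic line, while at suitable crystalline points they all meet and their tangents point in independent directions (\S \ref{seccyc}). These line bundles come from a single family with bounded coefficients, so that relations between them spread from $\frX$ to all crystalline characters (\S \ref{secbdd}). Combining this with the irreducibility of $\frX$, we show that the ideal of relations is stable under differentiation, and hence zero (\S \ref{secC}).

\section{Notation}
\label{secnot}

We keep the notation and hypotheses of the introduction. Points of rigid spaces are classical points, and we enlarge $E$ without comment when working at a given point. The embeddings $F \to E$ are the $\sigma_i = \mathrm{Frob}^{-i}$ with $i \in \ZZ/d$. We write $x_i$ for $\sigma_i$ seen as a character of $F^\times$, and $\unr(\nu)$ for the unramified character sending $p$ to $\nu$. The weights of a character $\delta$ of $F^\times$ are defined by $\delta = \prod_i x_i^{\wt_i(\delta)}$ near $1$. We call $\delta$ \emph{crystalline} if $\delta = \unr(\nu) \prod_i x_i^{k_i}$ with $k_i \in \ZZ$, and \emph{generic} if $\delta(p) \notin p^{\ZZ}$. Characters of $G_F$ are seen as unitary characters of $F^\times$, in such a way that $\cyc = \unr(p^{-d}) \prod_i x_i$. A character of $G_F$ is generic if $\delta(p) \neq 1$, and $F$-analytic if $\wt_i(\delta)=0$ for $i \neq 0$.

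Let $\Gamma = \mathrm{Gal}(F(\mu_{p^\infty})/F) = \Zp^\times$, with torsion subgroup $\Delta$ and topological generator $\gamma_0$, and let $\gamma = 1+p$. Let $\cW$ be the rigid space of characters of $\Gamma$, and $\cW^0$ the disk of those that are trivial on $\Delta$. As characters of $F^\times$, the points of $\cW^0$ are trivial on $p^{\ZZ} \times \mu_{q-1}$. Let $(\zeta_N)_N$ be a compatible system of primitive $p^N$-th roots of $1$.

All our $(\phi,\Gamma)$-modules are cyclotomic. Let $\cR$ be the Robba ring over $E$ in the variable $X$, let $\cR^+$ be the ring of functions on the open unit disk, and let $\cR_F = F \otimes_{\Qp} \cR = \prod_{j \in \ZZ/d} \cR$. A $(\phi,\Gamma)$-module over $\cR_F$ has components indexed by $\ZZ/d$, and $\phi$ maps the $j$-th one to the $(j+1)$-th one. We use the following facts, for which see \S 2.3, \S 3.3, \S 4.4 and \S 6.2 of \cite{KPX14}, and \S\S 1--2 of \cite{Pot13}.
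\begin{enumerate}
\item[(a)] To $\delta$ is attached a module $\cR_F(\delta)$ of rank $1$, also in affinoid families, whose cohomology we denote by $H^*(\delta)$. There are $t_i \in \cR_F$ with $t_i \cR_F(\delta) \simeq \cR_F(\delta x_i)$. An element $f$ of $\cR_F$ is divisible by $t_i^k$ if and only if its component $f_{i+N}$ vanishes to order at least $k$ at the conjugates of $\zeta_N-1$ for all $N \gg 0$.
\item[(b)] The cohomology of an affinoid family of $(\phi,\Gamma)$-modules is computed by a perfect complex that commutes with base change. The same holds for Galois cohomology over a complete local noetherian $o_E$-algebra with finite residue field, and the two theories are compatible.
\item[(c)] If $\delta$ is generic, then $H^0(\delta)=H^2(\delta)=0$ and $\dim H^1(\delta) = d$. Hence $H^1$ is locally free and commutes with base change in families of generic characters.
\item[(d)] If $\delta$ is generic, then $\psi-1$ is onto on $\cR_F(\delta)$ (its cokernel is finite dimensional, and the coinvariants of the twists of this cokernel are $H^2$'s). For $\xi \in \cW$, we then have functorially $H^1(\delta \xi^{-1}) = \cR_F(\delta)^{\psi=1}/(\gamma_0 - \xi(\gamma_0))$. If in addition $\delta$ is unitary, then $\cR_F(\delta)^{\psi=1}$ is the base change to $\cO(\cW)$ of the Iwasawa cohomology of $\delta$, compatibly with these specializations.
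\end{enumerate}

A $(\phi,\Gamma)$-module $D$ has a Sen module $\bigoplus_i D_{\Sen,i}$, with $D_{\Sen,i}$ free over $F(\mu_{p^\infty}) \otimes_{F,\sigma_i} E$. We call $D$ \emph{$F$-analytic} if Sen's operator is zero on $D_{\Sen,i}$ for $i \neq 0$. For Galois representations, this agrees with the definition in the introduction. Let $H^1_\an(D) \subset H^1(D)$ be the set of classes of $F$-analytic extensions of $\cR_F$ by $D$, and let $t' = \prod_{i \neq 0} t_i$. The dimension in the next lemma is well known, see \cite{FX13}.

\begin{lemm}
\label{han}
If $D$ is $F$-analytic of rank $m$, then $H^1_\an(D)$ is the image of $H^1(t'D) \to H^1(D)$. If moreover $D$ is a successive extension of modules $\cR_F(\delta)$ with $\delta$ generic, then $\dim H^1_\an(D) = m$.
\end{lemm}

\begin{proof}
The module $D/t_i D$ is the space of germs at $N=\infty$ of sequences whose $N$-th term lies in the $\sigma_i$-part of the Sen module at level $N$, and $\phi$ acts by shifting (see \cite{Liu08}). So $\phi-1$ is onto with kernel $D_{\Sen,i}$, and $H^1(D/t_iD) = D_{\Sen,i}/(\gamma_0-1)$. For $i \neq 0$, the semilinear representation $D_{\Sen,i}$ is trivial. Therefore this $H^1$ has dimension $m$, and a class dies in it exactly when the extension has zero Sen operator at $\sigma_i$. The lemma follows from the exact sequence
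\[ H^1(t'D) \to H^1(D) \to \bigoplus_{i \neq 0} H^1(D/t_iD) \to H^2(t'D) \]
and from (c).
\end{proof}

A \emph{type} is a character $\theta : p^{\ZZ} \times \mu_{q-1} \to o_E^\times$. The characters of $G_F$ that extend $\theta$ are the points of $\Lambda = o_E \dcroc{U}$. For $s \in \ZZ/d$, let $\frX_s$ be the space of those $\delta$ such that, for all $i \neq 0$, we have $\wt_i(\delta)=1$ if $i=s$ and $\wt_i(\delta)=0$ if $i \neq s$. Thus $\frX_0$ is the space of $F$-analytic characters of type $\theta$.

\begin{lemm}
\label{curve}
The space $\frX_s$ is a smooth geometrically connected curve, and the map $\Lambda[1/p] \to \cO(\frX_s)$ is injective. The crystalline points of $\frX_s$ are defined over $E$, and $\wt_0$ maps them bijectively onto a residue class modulo $q-1$. Every infinite set of them is Zariski dense in $\frX_s$.
\end{lemm}

\begin{proof}
Under $p^{-1} \log : U \simeq o_F$, the space $\frX_s$ is a translate of $\frX \times_F E$, which becomes an open disk over $\Cp$ by theorem 3.6 of \cite{ST01}. The injectivity holds because $\frX$ contains all the characters of finite order. The description of the crystalline points follows from the fact that $x_0$ generates the dual of $\mu_{q-1}$. These points lie in a compact subset of $\frX_s(E)$, so that any infinite set of them accumulates.
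\end{proof}

Let $S = o_E \dcroc{U^r}$ and let $H$ be a finite projective $S[1/p]$-module. We write $H(\chi)$ for its fiber at a point $\chi$, and $\cP(H) = \Sym(H^\vee)$ for the ring of polynomial functions on $H$. An element $P \in \cP(H)$ has a value $P(\chi;v)$ at each pair $(\chi,v)$ with $v \in H(\chi)$. A set of such pairs, all defined over $E$, is called \emph{dense} if no nonzero $P$ vanishes on it.

\begin{lemm}
\label{product}
If $Z_1$ and $Z_2$ are dense for $(S_1,H_1)$ and $(S_2,H_2)$, then $Z_1 \times Z_2$ is dense for the sum of the pullbacks of $H_1$ and $H_2$ to $S_1 \widehat{\otimes} S_2$.
\end{lemm}

\begin{proof}
Adding a complementary summand to $H_i$, and allowing all the vectors of this summand in $Z_i$, we may assume that $H_i$ is free. Expand a function $P$ that vanishes on $Z_1 \times Z_2$ as a series in the variables of $S_2$ and the coordinates of $H_2$, with coefficients in $\cP(H_1)$. For $z \in Z_1$, we have $P(z,\cdot) \in \cP(H_2)$, and hence $P(z,\cdot)=0$. So every coefficient vanishes on $Z_1$.
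\end{proof}

\section{Cyclotomic twists of crystalline characters}
\label{seccyc}

In this {\S}, we describe $H^1(\eta\xi^{-1})$ as $\xi$ runs through $\cW$, for a generic crystalline character $\eta = \unr(\nu) \prod_i x_i^{k_i}$. Assume first that all $k_i \geq 0$. We have
\[ \cR_F(\eta) = \prod_i t_i^{k_i} \cdot (\cR \otimes_E \sD), \]
where $\sD = \bigoplus_{j \in \ZZ/d} E e_j$ has trivial action of $\Gamma$, with $\phi(e_j) \in E^\times e_{j+1}$ and $\phi^d = \nu \notin p^{\ZZ}$. Every $f \in (\cR^+)^{\psi=0}$ is the Amice transform of a distribution $\mu$ on $\Zp^\times$. The map that sends $f$ to $\xi \mapsto \int \xi \, d\mu$ identifies $(\cR^+)^{\psi=0}$ with $\cO(\cW)$. For $r \geq 0$, let
\[ A_r = (1-p^{-1-r}\phi^{-1})(1-p^r\phi)^{-1} \in \GL(\sD). \]
The following computation goes back in substance to Perrin-Riou \cite{PR94}; compare \cite{Ber03} and \cite{LLZ11}.

\begin{prop}
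\label{lattice}
The map $1-\phi$ identifies $\cR_F(\eta)^{\psi=1}$ with the module of those $g \in \cO(\cW) \otimes \sD$ such that, for all $i \in \ZZ/d$ and $0 \leq r < k_i$:
\begin{enumerate}
\item the coordinate of index $i+N$ of $g(\epsilon \cyc^r)$ is zero, for all $N \geq 1$ and all characters $\epsilon$ of conductor $p^N$;
\item the coordinate of index $i$ of $A_r\, g(\cyc^r)$ is zero.
\end{enumerate}
\end{prop}

\begin{proof}
The space $\cR/\cR^+$ is that of locally analytic functions on $\Zp$, with $\psi$ acting by $f(x) \mapsto f(px)$. As $\nu \notin p^{\ZZ}$, a solution of $f(p^d x) = \nu f(x)$ vanishes near $0$, and hence everywhere. Therefore $(\cR \otimes \sD)^{\psi=1} \subset \cR^+ \otimes \sD$. The map $1-\phi$ is bijective on $X^m \cR^+ \otimes \sD$ for $m \gg 0$, and on the graded pieces of the $X$-adic filtration, so it is bijective on $\cR^+ \otimes \sD$. Since $\psi(1-\phi) = \psi-1$, it identifies $(\cR \otimes \sD)^{\psi=1}$ with $\cO(\cW) \otimes \sD$.

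Take $y \in (\cR^+ \otimes \sD)^{\psi=1}$, with image $g$. Let $\partial = (1+X)d/dX$ and
\[ y_{N,r} = (p^{1+r}\phi)^{-N} (\partial^r y)(\zeta_N-1) \in \Qp(\zeta_N) \otimes_{\Qp} \sD, \]
where $\phi$ acts on $\sD$ only. The equation $\psi(y)=y$ says that the $y_{N,r}$ with $N \geq 1$ are compatible under the trace maps, and that the trace of $y_{1,r}$ down to $\sD$ is
\[ (1-p^{-1-r}\phi^{-1}) (\partial^r y)(0) = A_r\, g(\cyc^r). \]
By (a) and this compatibility, $y$ belongs to $\cR_F(\eta)$ if and only if the coordinate of index $i$ of $y_{N,r}$ is zero for all $r<k_i$ and $N \geq 1$. This can be tested on the above trace and on the $\epsilon$-components of $y_{N,r}$, for $\epsilon$ of conductor $p^N$. Now $(1-\phi)y$ corresponds to the restriction to $\Zp^\times$ of the distribution attached to $y$. The $\epsilon$-component is therefore the product of a nonzero Gauss sum and of $(p^{1+r}\phi)^{-N} g(\epsilon\cyc^r)$.
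\end{proof}

These are linear conditions at a discrete set of points. Hence $\cR_F(\eta)^{\psi=1}$ is the module of sections of a vector bundle $\cL(\eta)$ of rank $d$ on $\cW$, whose fiber at $\xi$ is $H^1(\eta\xi^{-1})$ by (d). Multiplying $\eta$ by $\cyc^r$ only translates this bundle by $\cyc^r$, so $\cL(\eta)$ is defined whatever the signs of the weights.

\begin{defi}
For $j \in \ZZ/d$, let $\lambda_j(\eta) \subset \cL(\eta)$ be the line subbundle whose sections are the $y$ such that $(1-\phi)y$ lies in the $j$-th component of $\cR_F(\eta)$. Its fiber at $\xi$ is denoted by $\lambda_j(\eta,\xi) \subset H^1(\eta\xi^{-1})$.
\end{defi}

We compare these lines with subspaces that are defined by means of the $t_i$.

\begin{defi}
Let $\delta$ be a generic character.
\begin{enumerate}
\item If $\wt_i(\delta) \in \ZZ_{\leq 0}$ for all $i \neq 0$, let $\ell_0(\delta)$ be the image of $H^1(\delta \prod_{i \neq 0} x_i^{1-\wt_i(\delta)})$ in $H^1(\delta)$.
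\item If $s \neq 0$ and $\wt_s(\delta)=1$, let $\ell_s(\delta)$ be the kernel of $H^1(\delta) \to H^1(\delta x_s^{-1})$.
\end{enumerate}
\end{defi}

By lemma \ref{han}, we have $\ell_0(\delta) = H^1_\an(\delta)$ when $\delta$ is $F$-analytic.

\begin{prop}
\label{cross}
Let $\eta$ be generic and crystalline, let $\epsilon \in \cW$ be of finite order, and let $s \in \ZZ/d$ be such that $\ell_s(\eta\epsilon^{-1})$ is defined.
\begin{enumerate}
\item The space $\ell_s(\eta\epsilon^{-1})$ is a line.
\item If $\epsilon$ has conductor $p^N$ with $N \geq 1$, then $\ell_s(\eta\epsilon^{-1}) = \lambda_{s+N}(\eta,\epsilon)$.
\item If $\{ i : \wt_i(\eta) \geq 1\} = \{s\}$, then $\lambda_j(\eta,1) = \ell_s(\eta)$ for all $j$. More precisely, let $z$ be a local parameter at $1 \in \cW$. In a suitable trivialization of $\cL(\eta)$ near $1$, the bundle $\lambda_j(\eta)$ is generated by $b+zu_j$, where $b$ and the $u_j$ are constant vectors, $b$ spans $\ell_s(\eta)$, and $b$ together with the differences $u_j-u_{j'}$ spans $H^1(\eta)$.
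\end{enumerate}
\end{prop}

\begin{proof}
Take $r \gg 0$ and apply prop \ref{lattice} to $\eta\cyc^r$ near the point $\epsilon\cyc^r$, with local parameter $z$. Define a basis of $\sD$ by $f_i = e_{i+N}$ if $\epsilon$ has conductor $p^N \neq 1$, and by $f_i = A_r^{-1} e_i$ if $\epsilon=1$. Then $\cL(\eta)$ has the local basis
\[ b_i = z f_i \text{ if } \wt_i(\eta) \geq 1, \qquad b_i = f_i \text{ if } \wt_i(\eta) \leq 0. \]
The same description, with the same $f_i$, applies to the second character in the definition of $\ell_s$. For $s=0$, it gives the basis formed by $b_0$ and the $zb_i$ with $i \neq 0$. For $s \neq 0$, it gives the basis formed by $z^{-1}b_s$ and the $b_i$ with $i \neq s$. In both cases, $\ell_s(\eta\epsilon^{-1})$ is spanned by $b_s$. As $\lambda_j(\eta)$ is the intersection of $\cL(\eta)$ with $\cO \cdot e_j$, this proves (1) and (2).

For (3), let $(a_{ij})$ be the matrix of $A_r$, so that $e_j = \sum_i a_{ij} f_i$. With $\phi_r = p^r\phi$ and $\nu_r = p^{rd}\nu$, we have
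\[ (1-\nu_r) A_r = (1-p^{-1})(1+\phi_r+\cdots+\phi_r^{d-2}) + (1-p^{-1}\nu_r^{-1}) \phi_r^{d-1}. \]
Since $\nu_r \notin p^{\ZZ}$, all the $a_{ij}$ are nonzero. Hence $\lambda_j(\eta)$ is generated by
\[ a_{sj}^{-1} z e_j = b_s + z u_j, \qquad \text{where } u_j = \sum_{i \neq s} a_{sj}^{-1} a_{ij} b_i. \]
The matrix $(a_{ij})$ is invertible, so the vectors $b_s+u_j$ are linearly independent. Their differences therefore span $\bigoplus_{i \neq s} E b_i$.
\end{proof}

\section{Bounded families}
\label{secbdd}

In this {\S}, we show that the bundles $\lambda_j(\eta)$, for varying $\eta$, are specializations of one family with bounded coefficients. Let $T = \gamma-1$, so that $o_E \dcroc{\Gamma/\Delta} = o_E \dcroc{T}$. If $(A,\MM)$ is a complete local noetherian $o_E$-algebra with residue field $k_E$, let
\[ \cB_A = \varprojlim_m \, (A/\MM^m)\dpar{T}. \]
Its elements are the series $\sum_{i \in \ZZ} a_i T^i$ with $a_i \in A$ and $a_i \to 0$ as $i \to -\infty$. Let $\Omega = o_E \dcroc{T}[1/p]$, which is a principal ideal domain, and $\cE = \cB_{o_E}[1/p]$, which is a field.

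For a character $\delta : G_F \to A^\times$, let $\bD = \bigoplus_j \bD_j$ be the projective limit of Fontaine's \'etale $(\phi,\Gamma)$-modules attached to the $\delta \bmod \MM^m$. Each $\bD_j$ is free of rank $1$ over $\varprojlim (A/\MM^m)\dpar{X}$. The Iwasawa cohomology of $\delta$ is $\bD^{\psi=1}$, functorially in $A$ (\S II.1 of \cite{CC99}). The next lemma is a rank one form of results of \cite{Col10} and of \S 3 of \cite{LLZ10}.

\begin{lemm}
\label{free}
The module $(\bD_j^{\psi=0})^\Delta$ is free of rank $1$ over $\cB_A$, with a basis that remains a basis under every specialization $A \to o_E$. If $A=o_E$ and $\delta$ is crystalline, then the $j$-th component of $(1-\phi)(\bD^{\psi=1})^\Delta$ lies in a free $o_E \dcroc{T}$-submodule of rank $1$.
\end{lemm}

\begin{proof}
We have $\bD_j^{\psi=0} = \bigoplus_{a \in \Delta} (1+X)^a \phi(\bD_{j-1})$, and $\Delta$ permutes the summands simply transitively. Projection to the summand $a=1$ identifies $(\bD_j^{\psi=0})^\Delta$ with $\bD_{j-1}$. Since $\gamma((1+X)\phi(v)) = (1+X)\phi((1+X)\gamma(v))$, the action of $T$ becomes $(1+X)\gamma-1$.

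By Hilbert 90, we can write $\bD_{j-1}/\MM = k_E\dpar{X} e$ with $e$ fixed by $\Delta$. The element $\gamma(e)/e$ is a principal unit, because there is no nontrivial continuous homomorphism $1+p\Zp \to \ZZ \times k_E^\times$. It is fixed by $\Delta$, so it is congruent to $1$ modulo $X^{p-1}$. The same congruence holds for $\gamma(X)/X$. As $p \geq 3$, we get
\[ T(X^i e) \equiv X^{i+1} e \bmod{X^{i+2} k_E \dcroc{X} e} \quad \text{for all } i \in \ZZ. \]
Hence $X^i k_E \dcroc{X} e$ is free of rank $1$ over $k_E \dcroc{T}$, and $e$ is a basis of $\bD_{j-1}/\MM$ over $k_E\dpar{T}$. The graded pieces of the $\MM$-adic filtration of $\bD_{j-1}$ are the $\MM^m/\MM^{m+1} \otimes \bD_{j-1}/\MM$. Therefore $T$ is bijective on each $\bD_{j-1}/\MM^m$, and any lift of $e$ is a basis over $\cB_A$. This proves the first assertion.

If $\delta$ is crystalline, let $\bN = \bigoplus_j \bN_j$ be its Wach module \cite{Ber04}. Each $\bN_j$ is a free $o_E \dcroc{X}$-module of rank $1$, stable under $\Gamma$, that generates $\bD_j$. Write $\phi^*$ for the $o_E \dcroc{X}$-span of the image under $\phi$. For $m \gg 0$, we have $\bN \subset \phi^*(X^{-m}\bN)$, and also $\bD^{\psi=1} \subset X^{-m}\bN$ by theorem A.3 of \cite{Ber03}. Hence $(1-\phi)\bD^{\psi=1} \subset \phi^*(X^{-2m}\bN)$, and the component in question lies in $X^{-2m}\bN_{j-1}$ under the above identification. This module is $p$-adically complete and torsion free, and its reduction is some $X^i k_E \dcroc{X} e$. It is therefore free of rank $1$ over $o_E \dcroc{T}$.
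\end{proof}

Now fix $r$ types, and let $\bchi_1,\dots,\bchi_r$ be the universal characters over $S = o_E \dcroc{U^r}$. A point $\eta = (\eta_1,\dots,\eta_r)$ is called crystalline if all the $\eta_a$ are. It is then defined over $E$, and gives a map $\cB_S[1/p] \to \cE$. For $\beta \in \ZZ^r$, write $\chi^\beta = \prod_a \chi_a^{\beta_a}$. We only consider those $\beta$ for which $\bchi^\beta(p) \neq 1$, and we set
\[ H_\beta = H^1(G_F, S(\bchi^\beta))[1/p], \qquad M_\beta = H^1(G_F, S \dcroc{T}(\bchi^\beta \boldsymbol{\xi}^{-1}))[1/p], \]
where $\boldsymbol{\xi}$ is the universal character of $\Gamma/\Delta$. By (b) and (c), these modules are projective of rank $d$ and commute with base change. If $\eta$ is crystalline, the specialization $M_{\beta,\eta}$ is free over $\Omega$, and by (d) it gives rise to the bundle $\cL(\eta^\beta)$ on $\cW^0$.

\begin{prop}
\label{family}
Take $j \in \ZZ/d$.
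\begin{enumerate}
\item For every crystalline $\eta$, the bundle $\lambda_j(\eta^\beta)$ is generated on $\cW^0$ by an element $v_{j,\eta}$ of $M_{\beta,\eta}$.
\item There is a subset $W_{\beta,j}$ of $\cB_S \otimes_{S \dcroc{T}} M_\beta$ whose specialization at every crystalline $\eta$ spans the line $\cE \cdot v_{j,\eta}$ of $\cE \otimes_\Omega M_{\beta,\eta}$.
\end{enumerate}
\end{prop}

\begin{proof}
Apply lemma \ref{free} to $\delta = \bchi^\beta$. We have $M_\beta = (\bD^{\psi=1})^\Delta[1/p]$, and the components of $1-\phi$ give $S \dcroc{T}$-linear maps $c_i : M_\beta \to \cB_S[1/p]$ for $i \in \ZZ/d$. By the second part of the lemma, the specialization of $c_i$ at a crystalline $\eta$ is the product of an element of $\cE^\times$ and of a linear form $c_{i,\eta} : M_{\beta,\eta} \to \Omega$. By prop \ref{lattice}, the map $1-\phi$ is injective on $M_{\beta,\eta}$, so that the $d$ forms $c_{i,\eta}$ are linearly independent. The common kernel of those with $i \neq j$ is a direct summand of rank $1$, and it consists of sections of $\lambda_j(\eta^\beta)$. This proves (1).

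Let $W_{\beta,j}$ be the set of the elements
\[ w = \sum_{l=1}^d (-1)^l \det\big(c_i(h_m)\big)_{i \neq j,\, m \neq l} \otimes h_l \qquad \text{with } h_1,\dots,h_d \in M_\beta. \]
We have $c_i(w)=0$ for $i \neq j$, and $c_j(w) = \pm \det(c_i(h_m))$. Hence $w$ specializes to an element of $\cE \cdot v_{j,\eta}$, which is nonzero if the $h_m$ lift a basis of $M_{\beta,\eta}$.
\end{proof}

For a point $\chi$ of $S$ and $\xi \in \cW^0$, let $\chi * \xi = (\chi_1,\dots,\chi_{r-1},\chi_r\xi^{-1})$. Let $\Phi'$ and $\Phi''$ be finite sets of exponents $\beta$ as above, with $\beta_r = \pm 1$ on $\Phi'$ and $\beta_r=0$ on $\Phi''$. Let $H'$ and $H''$ be the corresponding sums of the $H_\beta$. Note that $H''(\chi * \xi) = H''(\chi)$. Given $\mathbf{j} = (j_\beta) \in (\ZZ/d)^{\Phi'}$ and a crystalline point $\eta$, let
\[ \lambda_{\mathbf{j}}(\eta,\xi) = \bigoplus_{\beta \in \Phi'} \lambda_{j_\beta}(\eta^\beta, \xi^{\beta_r}) \subset H'(\eta * \xi). \]

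\begin{theo}
\label{transfer}
Let $P \in \cP(H' \oplus H'')$, and let $Z$ be a dense set of pairs $(\eta,v)$ for $H''$, with $\eta$ crystalline. Suppose that for each $(\eta,v) \in Z$, there are infinitely many $\xi \in \cW^0$ such that $P$ vanishes on $\lambda_{\mathbf{j}}(\eta,\xi) \times \{v\}$. Then $P$ vanishes on $\lambda_{\mathbf{j}}(\eta,\xi) \oplus H''(\eta)$ for all crystalline $\eta$ and all $\xi \in \cW^0$.
\end{theo}

\begin{proof}
We may assume that $P$ is homogeneous on each $H_\beta$ with $\beta \in \Phi'$. Pull $P$ back along the map $S \to S \dcroc{T}$ that classifies $\bchi * \boldsymbol{\xi}$. The module $H''$ becomes $S \dcroc{T} \otimes_S H''$. For $\beta \in \Phi'$, the module $H_\beta$ becomes $M_\beta$ if $\beta_r=1$. If $\beta_r=-1$, it becomes the transform of $M_\beta$ under $T \mapsto (1+T)^{-1}-1$. This involution extends to $\cB_S$, so that prop \ref{family} applies in both cases.

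Let $\eta$ be crystalline and let $v \in H''(\eta)$ be defined over $E$. Evaluating $P$ at $v$ and at the generators given by prop \ref{family}(1), we get an element $P_{\eta,v} \in \Omega$. Its zeroes are the $\xi$ such that $P$ vanishes on $\lambda_{\mathbf{j}}(\eta,\xi) \times \{v\}$. A nonzero element of $\Omega$ has finitely many zeroes, so $P_{\eta,v}=0$ if $(\eta,v) \in Z$.

For $w \in \prod_\beta W_{\beta,j_\beta}$, consider $P(w,\cdot) \in \cB_S \otimes_S \cP(H'')$. As $H''$ is projective, this element is determined by its expansion $\sum_{i \in \ZZ} Q_i T^i$ with $Q_i \in \cP(H'')$. By prop \ref{family}(2), its specialization $\sum_i Q_i(\eta;v)T^i \in \cE$ is a multiple of $P_{\eta,v}$. Hence every $Q_i$ vanishes on $Z$, and $P(w,\cdot)=0$. Now let $\eta$ be any crystalline point, and choose $w$ all of whose components specialize to nonzero vectors at $\eta$. We get $P_{\eta,v}=0$ for all $v$.
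\end{proof}

\section{Analytic cohomology on the character variety}
\label{secC}

In this {\S}, we prove theorem C. We start with a character and its inverse. Take $r=1$ and a type $\theta$ with $\theta(p) \neq 1$, so that $S=\Lambda$. Let $H^+ = H_1$ and $H^- = H_{-1}$. The ring $\cP = \cP(H^+ \oplus H^-)$ is a bigraded domain. We call a point of $\frX_s$ \emph{special} if it is of the form $\eta\epsilon^{-1}$, with $\eta \in \frX_s$ crystalline and $\epsilon \in \cW^0$ of finite order.

\begin{lemm}
\label{needle}
On $\frX_s$, the bundles $H^+$ and $H^-$ have line subbundles whose fibers at every special point $\delta$ are $\ell_s(\delta)$ and $\ell_0(\delta^{-1})$ respectively.
\end{lemm}

\begin{proof}
The weights of index $i \neq 0$ are constant on $\frX_s$. By (a), (b) and (c), each of the two subspaces is therefore the kernel or the image of the fiber of a morphism of vector bundles on $\frX_s$. By prop \ref{cross}(1), this morphism has the same rank at all special points. These are Zariski dense by lemma \ref{curve}, so that rank is the generic one. Hence near a special point, the kernel and the image are subbundles whose formation commutes with taking the fiber. Their saturations are subbundles on the whole curve.
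\end{proof}

Let $\frn_s \subset \cP$ be the ideal of functions that vanish on the sum of these two line bundles. By lemma \ref{curve}, it is a prime ideal with $\frn_s \cap \Lambda[1/p] = 0$, and membership in it can be tested above any infinite set of crystalline points of $\frX_s$. For $j,j' \in \ZZ/d$, let $\frl_{j,j'} \subset \cP$ be the ideal of functions that vanish on
\[ \lambda_j(\eta,\xi) \oplus \lambda_{j'}(\eta^{-1},\xi^{-1}) \]
for all crystalline $\eta$ of type $\theta$ and all $\xi \in \cW^0$. All these ideals are bihomogeneous.

\begin{lemm}
\label{ideals}
The ideals $\frn_s$ with $s \neq 0$ and $\frl_{j,j'}$ with $j \neq j'$ are all equal to the same ideal $\qq$. In addition, $\frn_0 \subset \frl_{j,j} \subset \qq$ for all $j$.
\end{lemm}

\begin{proof}
It is enough to prove that $\frn_s \subset \frl_{s+j,j}$ for all $s$ and $j$, and that $\frl_{j,j'} \subset \frn_s$ for all $j$, $j'$ and $s \neq 0$.

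Take $P \in \frn_s$, and let $\eta$ be a crystalline point of $\frX_s$. If $\epsilon \in \cW^0$ has conductor $p^N \neq 1$ with $N \equiv j \bmod d$, then $P$ vanishes on $\lambda_{s+j}(\eta,\epsilon) \oplus \lambda_j(\eta^{-1},\epsilon^{-1})$ by prop \ref{cross}(2). There are infinitely many such $\epsilon$, and the points $\eta$ form a dense set by lemma \ref{curve}. Theorem \ref{transfer}, with $H''=0$, shows that $P \in \frl_{s+j,j}$.

Now take $s \neq 0$, and let $\eta$ be a crystalline point of $\frX_s$ with $\wt_0(\eta) \leq -1$. The only positive weight of $\eta$ has index $s$, and the only positive weight of $\eta^{-1}$ has index $0$. By prop \ref{cross}(3), we have
\[ \lambda_j(\eta,1) \oplus \lambda_{j'}(\eta^{-1},1) = \ell_s(\eta) \oplus \ell_0(\eta^{-1}). \]
There are infinitely many such $\eta$, so $\frl_{j,j'} \subset \frn_s$.
\end{proof}

For $v \in H^+ \oplus H^-$, let $\partial_v$ be the derivative in the direction $v$. It is a $\Lambda$-linear derivation of $\cP$.

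\begin{lemm}
\label{derive}
Let $P \in \cP$ be bihomogeneous. Suppose that for all $j_1,j_2 \in \ZZ/d$, there exists $j'$ such that $P \in \frl_{j_1,j'} \cap \frl_{j_2,j'}$. Then $\partial_v P \in \qq$ for all $v \in H^+$. The same holds with the roles of $H^+$ and $H^-$ exchanged.
\end{lemm}

\begin{proof}
Let $\eta$ be a crystalline point of $\frX_1$ with $\wt_0(\eta) \leq -1$. We use the trivialization and the notation of prop \ref{cross}(3) for $\eta$. Fix a generator $b'$ of $\ell_0(\eta^{-1})$. Given $j_1$, $j_2$ and the corresponding $j'$, let $v'(z)$ be a local generator of $\lambda_{j'}(\eta^{-1},\xi^{-1})$ with $v'(0)=b'$. For $j=j_1$ and $j=j_2$, we have
\[ P(\eta\xi^{-1}; b+zu_j, v'(z)) = 0 \]
for all $\xi$ near $1$. Differentiate these two identities at $z=0$ and subtract. We find that the derivative of $P(\eta;\cdot,b')$ at $b$ kills $u_{j_1}-u_{j_2}$. It also kills $b$, by Euler's identity. These vectors span $H^+(\eta)$, so $(\partial_v P)(\eta;b,b')=0$. As $\partial_v P$ is bihomogeneous and there are infinitely many such $\eta$, we get $\partial_v P \in \frn_1 = \qq$. The last assertion is proved in the same way, by applying prop \ref{cross}(3) to $\eta^{-1}$.
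\end{proof}

\begin{prop}
\label{ranktwo}
We have $\frn_0 = 0$.
\end{prop}

\begin{proof}
In characteristic $0$, a homogeneous ideal of polynomial functions that is zero in degree $0$ and stable under all the $\partial_v$ is zero, as one sees by differentiating a nonzero element of least degree.

Assume that $d \geq 3$. Given $j_1$ and $j_2$, there is a $j'$ different from both. By lemmas \ref{ideals} and \ref{derive}, the ideal $\qq$ is stable under all the $\partial_v$. Hence $\qq=0$, and $\frn_0=0$.

Assume that $d=2$. An element of $\qq \cap \cP(H^+)$ belongs to $\frl_{0,1}$ and $\frl_{1,0}$ and does not depend on the second variable, so it belongs to every $\frl_{j,j'}$. By lemma \ref{derive}, the ideal $\qq \cap \cP(H^+)$ of $\cP(H^+)$ is stable under differentiation, hence zero. Over the fraction field of $\Lambda$, the prime $\qq$ therefore defines a subvariety of $\mathbf{A}^2 \times \mathbf{A}^2$ that dominates the first factor. This subvariety is stable under scaling of the second factor, and is not contained in $\mathbf{A}^2 \times \{0\}$ since $\ell_0$ is a line. Its dimension is thus at least $3$, and $\qq$ has height at most $1$. If the prime $\frn_0 \subset \qq$ were nonzero, we would have $\frn_0 = \qq$, and hence $\frl_{j,j'} = \qq$ for all $j$ and $j'$ by lemma \ref{ideals}. Lemma \ref{derive} would then give $\qq=0$ as before, which is a contradiction.
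\end{proof}

We now return to the setting of theorem C, with $r=n$. The $F$-analytic points of $S$ form a product $\frX_0^n$ of curves, one for each type. By lemma \ref{han}, the spaces $\bigoplus_{a \neq b} H^1_\an(\chi_a/\chi_b)$ are the fibers of a subbundle $H_\an$ of $H$ on $\frX_0^n$. We use the following remark several times.
\begin{enumerate}
\item[$(*)$] If a polynomial function vanishes on a subbundle of $H$ on $\frX_0^n$ above a product of Zariski dense subsets of the factors, then it vanishes on the whole subbundle.
\end{enumerate}

\begin{proof}[Proof of theorem C]
We argue by induction on $n$, the case $n=1$ being lemma \ref{curve}. Write $H = H' \oplus H''$, where $H'$ consists of the summands that involve $\bchi_n$, and write $H_\an = H'_\an \oplus H''_\an$ accordingly. In this proof, $\eta$ runs through the $F$-analytic crystalline points.

The set $Z$ of pairs $(\eta,v)$ with $v \in H''_\an(\eta)$ is dense for $H''$, by the induction hypothesis and lemma \ref{product}. The set of pairs $(\eta,v)$ with $v \in H'_\an(\eta)$ is dense for $H'$. Indeed, in the variables $\chi_1/\chi_n,\dots,\chi_{n-1}/\chi_n,\chi_n$, it is a product of sets that are dense by prop \ref{ranktwo} and lemma \ref{curve}.

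Suppose that $P$ vanishes on all the $H_\an(\eta)$. By $(*)$, it vanishes on $H_\an$. If $\epsilon \in \cW^0$ has conductor $p^N \neq 1$ with $d \mid N$, then prop \ref{cross}(2) gives
\[ H_\an(\eta * \epsilon) = \lambda_{\mathbf{0}}(\eta,\epsilon) \oplus H''_\an(\eta). \]
By theorem \ref{transfer}, the function $P$ vanishes on $H'_\an(\eta * \epsilon) \oplus H''(\eta * \epsilon)$. Fixing $\epsilon$ and using $(*)$ again, we see that $P$ vanishes on the bundle $H'_\an \oplus H''$. For every $v \in H''$, the function $P(\cdot,v) \in \cP(H')$ therefore vanishes on all the $H'_\an(\eta)$, and so is zero. Hence $P=0$.
\end{proof}

\section{Crystalline points of the analytic locus}
\label{secfern}

Let $\frY$ be the rigid generic fiber of $\Spf R_{\bar\rho}$. Sen's operator exists in families and commutes with base change \cite{BC08}. The vanishing of its components of index $i \neq 0$ defines a closed subspace $\frY^\an \subset \frY$. The completed local ring of $\frY^\an$ at a point $y$ represents the $F$-analytic framed deformations of $\rho_y$. In this {\S}, we carry out the infinite fern argument of \cite{Che13} inside $\frY^\an$.

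\begin{defi}
A point $y \in \frY$ is good if $\rho_y$ is $F$-analytic and crystalline, its weights at $\sigma_0$ are distinct, and the eigenvalues $\nu_1,\dots,\nu_n$ of $\phi^d$ on $\mathsf{V} = D_\cris(\rho_y)_{\sigma_0}$ satisfy $\nu_a/\nu_b \notin p^{\ZZ}$ for $a \neq b$. It is very good if, in addition, the Hodge flag of $\mathsf{V}$ is transverse to every sum of eigenlines.
\end{defi}

Let $y$ be a good point, let $V = \ad \rho_y$ and let $\frb \subset \operatorname{End}(\mathsf{V})$ be the stabilizer of the Hodge flag. We have $D_\cris(V^*(1))^{\phi=1} = 0$. By Tate duality, \S 3 of \cite{BK90} and \S II.1 of \cite{Kat93}, this implies that $H^2(G_F,V)=0$ and that the dual exponential
\[ \exp^* : H^1(G_F,V) \to H^1(G_F, \mathbf{B}_\dR^+ \otimes_{\Qp} V) \simeq \mathrm{Fil}^0 D_\dR(V) = \frb \oplus \bigoplus_{i \neq 0} D_\dR(V)_{\sigma_i} \]
is onto, with kernel $H^1_g = H^1_f$. Its component of index $i \neq 0$ is the natural map to $H^1(G_F, \Cp \otimes_{F,\sigma_i} V)$. We also write $\exp^*$ for the induced map on the space of cocycles $Z^1(G_F,V) = T_y \frY$.

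\begin{lemm}
\label{smooth}
The space $\frY^\an$ is smooth at a good point $y$. Its tangent space is $(\exp^*)^{-1}(\frb)$, which is the space of cocycles whose class lies in $H^1_\an(V)$.
\end{lemm}

\begin{proof}
Let $A \to A/I$ be a small extension of Artinian local $E$-algebras, and take an $F$-analytic deformation of $\rho_y$ over $A/I$. It lifts to $A$, because $H^2(G_F,V)=0$. For $i \neq 0$, the obstruction to lifting an invariant basis of its extension of scalars along $\Cp \otimes_{F,\sigma_i}$ lies in $H^1(G_F, \Cp \otimes_{F,\sigma_i} V) \otimes I$. Changing the lift by a cocycle adds the image of that cocycle to these obstructions. Since $\exp^*$ is onto, some lift is $F$-analytic. The same computation over the dual numbers gives the tangent space.
\end{proof}

The next lemma is the generic case of a result of \cite{HMS22}; see also \cite{Che13}. An ordering $w$ of the eigenlines defines a flag in $\mathsf{V}$, whose stabilizer we call $\frb_w$.

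\begin{lemm}
\label{borel}
If $y$ is very good, then $\frb = \sum_w \frb \cap \frb_w$.
\end{lemm}

\begin{proof}
Let $\mathsf{F}_m$ be the step of dimension $m$ of the Hodge flag, so that $\frb$ is the sum of the spaces $\mathsf{F}_m \otimes \mathsf{F}_{m-1}^\perp$. Let $\mathsf{V}_I$ be the sum of the eigenlines indexed by a set $I$. For $|I|=n-m$, let $f_I$ be a linear form with kernel $\mathsf{F}_{m-1}+\mathsf{V}_I$. If $a \notin I$ and $v \in \mathsf{F}_m \cap \mathsf{V}_{I \cup \{a\}}$, then $v \otimes f_I$ belongs to $\frb \cap \frb_w$ for any ordering $w$ that begins with $I$ followed by $a$. For fixed $I$, these vectors $v$ span $\mathsf{F}_m \simeq \mathsf{V}/\mathsf{V}_I$. When $I$ runs through the subsets of a given set of cardinality $n-m+1$, the forms $f_I$ span $\mathsf{F}_{m-1}^\perp$.
\end{proof}

\begin{prop}
\label{fern}
The Zariski closure $\frZ \subset \frY$ of the set of good points contains a neighborhood in $\frY^\an$ of every good point.
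\end{prop}

\begin{proof}
Let $y$ be good. By \cite{Kis08}, the crystalline points with the same weights as $y$ form a smooth closed subspace of $\frY$. This subspace carries a family of filtered $\phi$-modules, and its completion at $y$ represents the crystalline deformations of $\rho_y$. All its points close to $y$ are good, so $T_y\frZ \supset \ker \exp^*$. Any formal deformation of the Hodge flag, with $\phi$ fixed, gives a crystalline deformation. Hence the determinants that express transversality do not vanish identically near $y$, and $\frZ$ is also the closure of the set of very good points.

Now let $y$ be very good, and fix an ordering $w$. By \cite{Ber08}, it gives a triangulation of the $(\phi,\Gamma)$-module of $\rho_y$, with graded pieces $\cR_F(\delta_a)$ where $\delta_a = \unr(\nu_{w(a)}) x_0^{k_a}$ and $k_1 > \cdots > k_n$. Let $\cT$ be a small polydisk around $(\delta_a)_a$ in the space of $n$-tuples of $F$-analytic characters of $F^\times$, on which all the ratios remain generic. Write $\boldsymbol{\delta}_a$ for the universal characters.

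We construct affinoids $\cS_a$, smooth over $\cT$, with families $D_a$ of $F$-analytic modules of rank $a$. Let $\cS_1 = \cT$ and $D_1 = \cR_F(\boldsymbol{\delta}_1)$. By lemma \ref{han}, the spaces $H^1_\an(D_a(\boldsymbol{\delta}_{a+1}^{-1}))$ form a subbundle of rank $a$ of the vector bundle $H^1(D_a(\boldsymbol{\delta}_{a+1}^{-1}))$ on $\cS_a$. Its total space carries a tautological extension $D_{a+1}$ of $\cR_F(\boldsymbol{\delta}_{a+1})$ by $D_a$. Let $\cS_{a+1}$ be an affinoid neighborhood of the point of this total space given by the triangulation. A family that is \'etale at a point comes from a family of Galois representations near that point (theorem 0.2 of \cite{KL10}). After shrinking $\cS_n$ to a connected neighborhood $\cS$ of its base point and choosing a basis, we get a morphism $\cS \to \frY$ that sends the base point to $y$.

Consider a point of $\cS$ above a tuple of crystalline characters whose weights at $\sigma_0$ are strictly decreasing. Since $H^1(G_F, \mathrm{Fil}^m \mathbf{B}_\dR)=0$ for $m \geq 1$, the corresponding representation is de Rham. At $\sigma_0$, this follows from the order of the weights, and at the other embeddings from $F$-analyticity. It is then potentially semistable with crystalline graded pieces, hence semistable, and its monodromy operator is zero by genericity. So the point maps to a good point. Such tuples are Zariski dense in every neighborhood of $(\delta_a)_a$ in $\cT$, and $\cS \to \cT$ is smooth. Therefore $\cS \to \frY$ factors through $\frZ$.

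A tangent vector to $\cS$ gives a deformation that preserves the triangulation. By functoriality of $\exp^*$ for de Rham $(\phi,\Gamma)$-modules, its image under $\exp^*$ lies in $\frb \cap \frb_w$, and the diagonal entries of this image are, up to sign, the derivatives of the $\wt_0(\boldsymbol{\delta}_a)$. These derivatives are arbitrary, and $\frb \cap \frb_w$ has dimension $n$ by transversality. Hence $\exp^*(T_y\frZ) \supset \frb \cap \frb_w$. By lemmas \ref{borel} and \ref{smooth}, we get $T_y\frZ = T_y\frY^\an$.

Every irreducible component of $\frZ$ contains a very good point at which $\frZ$ is smooth, and is therefore an irreducible component of $\frY^\an$. As $\frY^\an$ is smooth at every good point, the proposition follows.
\end{proof}

\section{Density}

We use theorem 1.2 of \cite{BIP23a} in the following form. Since $F$ contains no primitive $p$-th root of $1$, the ring $R_{\bar\rho}$ is a domain of characteristic $0$ for every $\bar\rho$.

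\begin{proof}[Proof of theorem A]
We may assume that $\bar\rho$ is diagonal, with entries $\bar\chi_1,\dots,\bar\chi_n$. Choose types $\theta_a$ that lift the restrictions of the $\bar\chi_a$, with the $\theta_a(p)$ distinct. The representation $\bigoplus_a \bchi_a$ gives a surjection $R = R_{\bar\rho} \to S$, whose kernel we call $J$. It has a section, as $S$ is a power series ring.

Let $Q$ be a finite $S$-module. The continuous $o_E$-derivations $R \to Q$ are the cocycles of $G_F$ with values in $\ad(\bigoplus_a \bchi_a) \otimes Q$. Those that factor through $S$ are the diagonal homomorphisms that vanish at $p$. Therefore
\[ \Hom_S(J/J^2,Q) = \bigoplus_{a \neq b} Z^1(G_F, Q(\bchi_a/\bchi_b)) \oplus Q^n, \]
where $Q^n$ is represented by the unramified diagonal homomorphisms. After inverting $p$, the coboundaries in each summand form a copy of $Q[1/p]$, and the sum of the $H^1$'s is $H \otimes_S Q$ by (b) and (c). Hence $(J/J^2)[1/p]$ is projective, and its dual is isomorphic to
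\[ \mathcal{N} = H \oplus S[1/p]^{n^2}, \]
where the second summand consists of the coboundaries and the unramified homomorphisms.

Suppose that $f \in R$ is nonzero and vanishes at all the $F$-analytic crystalline points. As $R[1/p]$ is a noetherian domain, there is an $m \geq 0$ such that $f$ lies in $J^m[1/p]$ but not in $J^{m+1}[1/p]$. Lift its class to an element $P \neq 0$ of $\Sym^m(J/J^2)[1/p] \subset \cP(\mathcal{N})$.

Let $\eta$ be an $F$-analytic crystalline point of $S$ such that the $\wt_0(\eta_a)$ are distinct. The corresponding point $y \in \frY$ is good, because the $\theta_a(p)$ are distinct units. By prop \ref{fern} and lemma \ref{smooth}, the function $f$ is zero in the local ring of $\frY^\an$ at $y$. Take $v \in H_\an(\eta) \oplus E^{n^2} \subset \mathcal{N}(\eta)$. By lemma \ref{smooth}, it is the image of a tangent vector to $\frY^\an$ at $y$, and this vector extends to a formal arc in $\frY^\an$. We get a map $\alpha : R \to E \dcroc{h}$ such that $\alpha(J) \subset h E \dcroc{h}$ and
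\[ 0 = \alpha(f) \equiv P(\eta;v) h^m \bmod{h^{m+1}}. \]
Write $P$ as a polynomial in the last $n^2$ coordinates. Its coefficients belong to $\cP(H)$, and we have shown that they vanish on $H_\an(\eta)$. Letting the $\wt_0(\eta_a)$ run through disjoint infinite sets and using $(*)$, we see that they vanish on $H_\an$. By theorem C they are zero, which contradicts $P \neq 0$.
\end{proof}

\begin{proof}[Proof of theorem B]
We use the following results of \cite{EG23} (see \S 3.6, \S 5.5, \S 6.5 and \S 6.6). The stack $\mathcal{X}_n$ is a noetherian formal algebraic stack, and $R_{\bar\rho}$ is a versal ring at the point $\bar\rho$. Every irreducible component of the underlying reduced stack contains a successive extension of characters. Finally, the semisimplification of $\bar\rho$ lies in the closure of $\bar\rho$.

Let $\mathcal{I}$ be the ideal of the closed substack, and let $\Spf A \to \mathcal{X}_n$ be a smooth chart, with $A$ noetherian and adic. The completion of $A$ at a maximal ideal is a versal ring. Up to adding formal variables, it is isomorphic to some $R_{\bar\rho}$ (for a suitable $E$), so it is a domain. Hence $A$ is a finite product of domains. On each factor, $\mathcal{I}$ is either zero, or nonzero in the completion at every maximal ideal. The locus where $\mathcal{I}$ vanishes is therefore open and closed in $\mathcal{X}_n$, and it contains $\bar\rho$ if and only if $\mathcal{I} R_{\bar\rho} = 0$. By theorem A, it contains all the direct sums of characters. It therefore meets every irreducible component, and $\mathcal{I}=0$.
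\end{proof}

\end{document}
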